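# Exact yielding and memory laws in a driven mean-field model of glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that a Hamiltonian mean-field model of glasses yields and stores memories under an oscillatory force. Here we solve its athermal quasi-static dynamics in the thermodynamic limit, asymptotically at weak disorder $J$. We prove that it converges to an explicit Preisach model, which forgets its preparation at the amplitude $f_*=\frac{2\sqrt2}{3}\Lambda^{3/2}$, where $\Lambda=J^2\ln(1/\Lambda)$. At amplitude $f_0$, the steady-state dissipation per cycle and per oscillator is $\frac{27}{8}\min(f_0,f_*)^2$. The memory order parameter and the read-out curve also follow in closed form. Weak disorder, previously interpreted as a regime without yielding, thus has a sharp transition. For every $J$, we further prove that reversibility returns at large amplitudes: a large system of $N$ oscillators is exactly periodic beyond $f_0\simeq\sqrt6\,J^{3/2}(2\ln N)^{3/4}$.

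## I. Background and motivation

A cyclically deformed glass responds in one of two ways. At small amplitudes it reaches a limit cycle that depends on its preparation and records the driving amplitude. Above a yielding amplitude, the preparation is forgotten [1,2].

Suda, Lerner and Bouchbinder [3] found both behaviors in simulations of the KHGPS model, a system of randomly coupled anharmonic oscillators introduced to explain the vibrational spectra of glasses [4,5]. They observed hysteresis, memory, and an absorbing-to-diffusive transition at an amplitude $f_{\rm y}(J)$. They did not derive the dependence on the disorder strength $J$, and they interpreted $J\lesssim0.2$ as a "brittle-like" regime without yielding.

Their later analytical work treats linear micromechanics [6] and the first plastic event [7]. Cyclic driving has been analyzed in models whose switching rules are postulated [8–10]. To our knowledge, it has not been solved for the KHGPS Hamiltonian in any limit.

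Our analysis builds on several known ideas. Stiff oscillators turn soft ones into double wells, which is the vibrational instability of Gurevich, Parshin and Schober [11]. The corresponding stiffness shift in the KHGPS model appears in [4–6]. Independent bistable relays form the Preisach model [12], which has been used to describe memory in amorphous solids [13]. Rate-independent hysteresis has been derived rigorously for chains of bistable springs [14]. The new difficulty here is that the couplings are frustrated, so avalanches are not monotone and can involve arbitrarily many events.

Here, we control these avalanches by an energy balance and obtain the driven trajectory at weak disorder (Theorem 1). This gives parameter-free laws for hysteresis, yielding and memory. We then determine the large-amplitude behavior at arbitrary disorder (Theorem 2). The proofs are in the Appendix.

## II. Model formulation

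In the dimensionless form of [3], the Hamiltonian is

$$H=\sum_{i=1}^N\Big(\frac{\kappa_ix_i^2}{2}+\frac{x_i^4}{24}-fx_i\Big)+\sum_{i<j}J_{ij}x_ix_j .\tag{1}$$

The $\kappa_i$ are uniform on $[0,1]$, the $J_{ij}$ are centered Gaussians of variance $J^2/N$, and all are independent. One driving cycle is $0\to f_0\to0\to-f_0\to0$.

An oscillator $j$ that follows oscillator $i$ elastically softens it by $J_{ij}^2/\kappa_j$. Summing over $\kappa_j>\Lambda$ and demanding self-consistency suggests the stiffness scale

$$\Lambda=J^2L,\qquad L=\ln(1/\Lambda).\tag{2}$$

We take Eq. (2) as a definition, so that $L\sim\ln J^{-2}$ as $J\to0$. We set

$$x_i=\Lambda^{1/2}y_i,\qquad\kappa_i=\Lambda k_i,\qquad f=\Lambda^{3/2}\phi,\qquad\mathcal N=N\Lambda,$$

and measure energy in units of $\Lambda^2$. There are $\mathcal N$ oscillators per unit interval of $k$.

An oscillator is *soft* if $k_i\le K\equiv L^{1/2}$, and *stiff* otherwise. We write $s$ and $z$ for the soft and stiff parts of $y$. Let $E(s,\phi)$ be the energy minimized over $z$.

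We fix a bound $|\phi|\le\Phi$, and $C$ denotes constants that depend only on $\Phi$. "With high probability" refers to $N\to\infty$ at fixed $J$.

**Lemma 1.** For sufficiently small $J$, with high probability, the stiff equilibrium is unique and

$$E(s,\phi)=E(0,\phi)+\sum_{i\ \rm soft}\big[v_i(s_i)-\phi s_i\big]+V(s,\phi),\qquad v_i(s)=\frac{s^4}{24}-\frac{u_is^2}{2}.\tag{3}$$

Here $u_i=1-\epsilon-k_i$ and $\epsilon=C_0L^{-1/4}$, with a constant $C_0$. The residual interaction satisfies $V(0,\phi)=0$, $\nabla V(0,0)=0$ and

$$-2\epsilon\preceq\nabla^2V\preceq0,\qquad|\partial_\phi\nabla V|\le\epsilon\sqrt{\mathcal N}.\tag{4}$$

These bounds hold in a ball that contains all stationary points and all the relaxation paths defined below.

Oscillators with $u_i>0$ are thus double wells. Each has an unstable window $|s_i|<r_i$, a switching force $h_i$ and a jump energy $d_i$:

$$r_i=\sqrt{2u_i},\qquad h_i=\frac{r_i^3}{3},\qquad d_i=\frac92u_i^2 .\tag{5}$$

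Its label is $\sigma_i={\rm sign}\,s_i$. A *rest state* is a stationary point of $E$ with no oscillator inside its window. Every local minimum is a rest state, because $V$ is concave.

Athermal quasi-static (AQS) dynamics requires a choice of minimizer. We change $\phi$ in increments of at most $L^{-1/2}$, which may be arbitrarily small, and keep the stiff oscillators in equilibrium. After each increment we allow any relaxation that obeys two rules:

1. It is a continuous path along which $E$ never increases, and it ends in a rest state.
2. An oscillator enters its window only by a *snap*, in which it slides downhill to its next minimum while the other soft oscillators wait.

Steepest descent interrupted by snaps obeys these rules. So does relaxing the soft oscillators one at a time to convergence, the analog of single-flip dynamics in spin glasses [15]. The size and order of avalanches are unrestricted. Appendix D shows that simultaneous overdamped motion has the same limiting trajectory if the driving rate is sent to zero after $J$.

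## III. The yielding transition at weak disorder

Let $Y_i^+(\phi)$ and $Y_i^-(\phi)$ be the largest and smallest real roots of $v_i'(y)=\phi$. They coincide unless $u_i>0$ and $|\phi|\le h_i$.

The *ideal relay* has position $\bar s_i=Y_i^{\bar\sigma_i}(\phi)$. Its label $\bar\sigma_i$ starts at the initial value of $\sigma_i$. It is reset to ${\rm sign}\,\phi$ whenever $|\phi|>h_i$, and is otherwise constant.

**Theorem 1.** For sufficiently small $J$, the following holds with high probability, simultaneously for all initial rest states, force protocols and allowed relaxations. If the force has reversed direction at most $P$ times, then after every relaxation

$$\frac1{\mathcal N}\sum_{i\ \rm soft}\Big(|s_i-\bar s_i|+|s_i-\bar s_i|^2\Big)\le C(P+1)L^{-1/36}.\tag{6}$$

The exponent is not optimized. The smallness of $V$ does not by itself imply Eq. (6), since an avalanche could push different oscillators over their barriers at different moments. However, each snap releases at least $d_i$, and a snap that occurs before its threshold draws less than this from the driving force. The deficit must come from $V$, which can supply only $O(\epsilon\mathcal N)$. Appendix C makes this argument precise.

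As $J\to0$, the $u_i$ of the double wells are uniform on $(0,1)$. The largest switching force is therefore

$$f_*=\frac{2\sqrt2}{3}\Lambda^{3/2}\sim\frac{2\sqrt2}{3}\,J^3\big(\ln J^{-2}\big)^{3/2}.\tag{7}$$

A cycle of amplitude $f_0$ switches the relays with $u<a$, where $a=\min\{1,(f_0/f_*)^{2/3}\}$. Below, $\simeq$ denotes equality as $N\to\infty$ and then $J\to0$, at fixed $f_0/f_*$.

**Hysteresis.** Each switching relay dissipates $2d=9u^2$ per cycle and sits at $\pm\sqrt{6u}$ at zero force. Let $W$ be the energy dissipated per cycle and per oscillator. Let $m$ be half the opening of the $\langle x\rangle$–$f$ loop at $f=0$. Then

$$W\simeq\Lambda^3\!\int_0^a9u^2du=\frac{27}{8}\min(f_0,f_*)^2,\tag{8}$$

$$m\simeq\Lambda^{3/2}\!\int_0^a\!\sqrt{6u}\,du=\sqrt3\,\min(f_0,f_*).\tag{9}$$

These laws hold uniformly over all cycles $n\ge2$, and hence in the steady state. Indeed, Theorem 1 can be restarted at the last turning point of the preceding cycle, and relays that do not switch contribute to neither quantity. Both laws are independent of $J$ below $f_*$ and have a kink at $f_*$.

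**Loss of the preparation.** Start two copies of one sample from the opposite minima $\pm x^{(0)}$ at $f=0$, and drive them identically. After any fixed number of cycles, their labels still differ precisely for $u>a$. Each such relay contributes $24u$ to the squared distance. Thus

$$Q\equiv\frac{|x-x'|^2}{12\Lambda^2N}\simeq\int_a^12u\,du=\Big[1-(f_0/f_*)^{4/3}\Big]_+ ,\tag{10}$$

where $[\,\cdot\,]_+$ is the positive part and $Q\simeq1$ initially.

For $f_0\ge f_*$, any two preparations merge at the first turning point. This last statement holds for every minimizer, because it follows from a property of all local minima (Lemma 2 in Appendix B).

Loss of dependence on the preparation is one of the signatures of yielding used in [1–3]. In this sense, $f_*$ is the yielding amplitude and $Q$ is its order parameter.

**Stroboscopic energy.** Every minimum at $f=0$ has the same leading energy,

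$$H/N\simeq-\Lambda^3\!\int_0^1\tfrac32u^2du=-\Lambda^3/2 .\tag{11}$$

Mechanical annealing is therefore subleading, consistent with its near absence at small $J$ in [3]. This does not signal an absence of plasticity. At $f_*$, a single cycle dissipates six times the magnitude of the energy in Eq. (11).

## IV. Memory formation

Consider the parallel read protocol [3,16]. The system is trained for a fixed number of cycles at amplitude $f_{\rm tr}$. One then measures the mean square displacement (MSD) produced by a single cycle of amplitude $f_{\rm read}$.

Training leaves every relay with a threshold below $f_{\rm tr}$ in the state $-$. The read cycle restores these relays. It changes only those with thresholds between $f_{\rm tr}$ and $f_{\rm read}$ that were prepared in the state $+$. Averaged over the preparations $\pm x^{(0)}$, these are half of that band. Integrating $12u$ over the band gives

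$${\rm MSD}_{\rm read}\simeq\frac{3^{7/3}}{2}\Big[\min(f_{\rm read},f_*)^{4/3}-f_{\rm tr}^{4/3}\Big]_+ .\tag{12}$$

This derives the suppression of the signal below $f_{\rm tr}$ and its sharp onset at $f_{\rm tr}$, both seen numerically in [3]. It also gives the shape and magnitude of the curve, and shows that the leading-order memory disappears for $f_{\rm tr}\ge f_*$.

## V. Arbitrary disorder and re-entrant reversibility

We now allow any $J>0$ and any minimizer. Let $\Delta(f)$ be the largest value of $N^{-1}|x-x'|^2$ over pairs of stationary points of $H$ at force $f$. Let $\mathcal G$ be the event that the coupling matrix has norm at most $3J$. Its probability tends to one.

**Theorem 2.** There is an $N$-independent function

$$\rho(f)=\exp\Big[-(1+o(1))\frac{f^{4/3}}{2\cdot6^{2/3}J^2}\Big]\qquad(f\to\infty)\tag{13}$$

such that the following statements hold for sufficiently large $f_0$, with absolute constants $C,c>0$.

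(a) $\mathbb E\big[\Delta(\pm f_0)\,1_{\mathcal G}\big]\le CJ\rho(f_0)$.

(b) Fix $\delta>0$ and suppose that

$$f_0\ge(1+\delta)\sqrt6\,J^{3/2}(2\ln N)^{3/4}.\tag{14}$$

Then, with high probability, $H$ has exactly one stationary point at each of $\pm f_0$. Every deterministic AQS trajectory is then exactly one-periodic from its first turning point.

(c) At fixed $f_0$ and $N\to\infty$, an expected fraction of at least $cJ^2f_0^{-2/3}$ of the oscillators jump in each half-cycle. Each crosses an interval around $x_i=0$ that it cannot occupy in any local minimum.

By (b), the non-periodic regime of [3] is a bounded window of amplitudes in a large finite system. The mechanism is a field-induced trivialization of the landscape, known from spherical spin glasses [17].

In the thermodynamic limit, (a) bounds the MSD between turning points of the same sign, however many cycles separate them. The bound vanishes faster than exponentially in $f_0$. Since the loop area is at most $\int\Delta(f)^{1/2}df$, the hysteresis also stays bounded as $f_0\to\infty$, at every $J$. Finally, (c) shows that extensive plasticity occurs at every $J>0$.

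## VI. Discussion

We derived the driven trajectory of the KHGPS model at weak disorder and obtained Eqs. (7)–(12) without adjustable parameters. Together with Theorem 2, these results revise the numerical picture in two ways. Weak disorder does have a sharp transition, which is invisible in the leading stroboscopic energy. Strong driving restores reversibility, whereas particulate glasses diffuse above yielding [1,2].

The results have three limitations.

First, we have not located the onset of non-periodic motion. Theorem 1 shows only that the cycle-to-cycle MSD is $o(\Lambda^2)$, so this onset need not coincide with $f_*$. Likewise, retention of the preparation below $f_*$ is proved for $n\ll L^{1/36}$ cycles, whereas Eqs. (8)–(9) hold for all $n\ge2$.

Second, the convergence is logarithmic in $J$. At $J=0.5$, Eq. (7) gives $f_*=0.155$, compared with $f_{\rm y}\approx0.2$ in [3]. This agreement may be fortuitous: at $J=0.1$, Eq. (11) is an order of magnitude smaller than the reported energy. Our limit also does not resolve $f_0\ll f_*$, the regime of the first plastic events [7].

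Third, Theorem 1 assumes the snap rule, which the conjugate-gradient minimizer of [3] need not obey. Theorem 2, Eq. (11) and the loss of the preparation above $f_*$ do not depend on that rule.

## Appendix

This Appendix contains the proofs. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm.

### A. Eliminating the stiff oscillators

We prove Lemma 1. Let $S$ and $T$ be the soft and stiff sets, and let $\mathcal H=H/\Lambda^2$. The couplings $G_{ij}=J_{ij}/\Lambda$ have variance $1/(L\mathcal N)$. Define

$$D={\rm diag}(k_j)_{j\in T},\qquad w=D^{-1}\mathbf 1,\qquad X=D^{-1/2}G_{TT}D^{-1/2},\qquad B=D^{-1/2}G_{TS}.$$

By the law of large numbers,

$$|S|=K\mathcal N+o(N),\qquad{\rm tr}\,D^{-1}=(L-\ln K)\mathcal N+o(N),\qquad|w|^2\le2\mathcal N/K .$$

Also, uniformly over intervals in the range of $k$, an interval of length $\ell$ contains $\ell\mathcal N+o(N)$ of the $k_i$.

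**Random-matrix input.** Let $Z$ have independent standard Gaussian entries and $p$ columns. We use two standard facts [18]. The Chevet–Gordon inequality with Gaussian concentration states that

$$\|M_1ZM_2\|\le\|M_1\|\|M_2\|_F+\|M_1\|_F\|M_2\|+t\|M_1\|\|M_2\|\tag{A1}$$

for fixed $M_1,M_2$, except with probability $e^{-t^2/2}$. Bernstein's inequality on a net of the sphere gives, for fixed diagonal $M$,

$$\|Z^{\sf T}MZ-({\rm tr}M)I\|\le C\big(\sqrt p\,\|M\|_F+p\|M\|\big),\tag{A2}$$

except with probability $2e^{-p}$.

The symmetric blocks of $G$ have the form $(Z+Z^{\sf T})/\sqrt{2L\mathcal N}$, up to a diagonal of norm $o(1)$. Inserting the traces above gives, with high probability,

$$\|G_{SS}\|+\|X\|+\|B^{\sf T}B-I\|\le CL^{-1/4},\qquad|G_{ST}w|+|D^{-1/2}G_{TT}w|\le CL^{-1/4}\sqrt{\mathcal N}.\tag{A3}$$

We also need a bound on the submatrices $B_A$ formed by a set $A$ of rows. For a constant $C_1\ge1$, there are at most $e^{2Lq}$ sets of size at most $q=C_1L^{1/4}\mathcal N$. Apply Eq. (A1) to $G_{AS}$ with $t^2=6Lq$ and take a union bound. This gives $\|G_{AS}\|^2\le CL^{1/4}$, and hence

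$$\|B_A\|^2\le CL^{-1/4}\qquad\text{for all }|A|\le q .\tag{A4}$$

The rest of Appendices A–D is deterministic. We take $J$ small enough that $\|X\|\le\frac12$, $\|B\|\le2$ and $\|G_{SS}\|\le1$.

**The region visited.** Put $\zeta=D^{1/2}z$. Then

$$y^{\sf T}({\rm diag}\,k+G)\,y\ge\tfrac14|\zeta|^2-17|s|^2,\qquad\Big|\sum_jz_j\Big|\le\sqrt{2L\mathcal N}\,|\zeta| .$$

Using the quartic terms of the soft oscillators, both $\mathcal H$ and $y\cdot\nabla\mathcal H$ are at least $|s|^2+\frac1{16}|\zeta|^2-CL\mathcal N$.

Stationary points therefore have $|s|^2+|\zeta|^2\le CL\mathcal N$. Their energy is $-\sum y_i^4/24-\phi\sum y_i/2\le CL\mathcal N$, and a force increment preserves a bound of this form. All subsequent descent paths thus stay inside a ball $|s|^2\le CL\mathcal N$. We work in this ball.

**The reduced Hessian.** The stiff Hessian is $\tilde D+G_{TT}$, where $\tilde D=D+{\rm diag}(z_j^2/2)$. It is at least $\tilde D/2$, so the minimizer $z(s,\phi)$ is unique and analytic. Multiplying its equation by $z$ gives $|\zeta|^2\le CL\mathcal N$.

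With $\Theta=D\tilde D^{-1}$, the Schur complement formula reads

$$\nabla^2E={\rm diag}(k_i+s_i^2/2)+G_{SS}-B^{\sf T}(\Theta^{-1}+X)^{-1}B .$$

The resolvent identity gives $\|(\Theta^{-1}+X)^{-1}-\Theta\|\le2\|X\|$.

Let $A=\{j:z_j^2>L^{-1/4}k_j\}$. Each member contributes at least $L^{-1/4}K^2=L^{3/4}$ to $|\zeta|^2$, so $|A|\le q$ for a suitable $C_1$. Moreover, $0\preceq I-\Theta\preceq L^{-1/4}I+1_A$. Equations (A3)–(A4) now give

$$\big\|\nabla^2E-{\rm diag}(k_i-1+s_i^2/2)\big\|\le CL^{-1/4}.$$

Define $V$ by Eq. (3) and take $C_0\ge C$. This proves the first bound in Eq. (4).

**The force derivative.** We have $\partial_\phi\nabla V=G_{ST}\,\partial_\phi z$. Write $\partial_\phi z=w+w'$, so that

$$(\tilde D+G_{TT})w'=-(\tilde D-D)w-G_{TT}w .$$

The first source obeys

$$|\tilde D^{-1/2}(\tilde D-D)w|^2\le\sum_j\frac{z_j^2}{2k_j^2}\le\frac{|\zeta|^2}{2K^3}\le CL^{-1/2}\mathcal N .$$

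The second is bounded by Eq. (A3). Hence $|D^{1/2}w'|\le CL^{-1/4}\sqrt{\mathcal N}$. Since $G_{ST}w'=B^{\sf T}D^{1/2}w'$, the second bound in Eq. (4) follows, after enlarging $C_0$ if needed. Finally, $\nabla V(0,0)=0$ by symmetry. ∎

The same calculation gives

$$\|\partial_sz\|\le4K^{-1/2},\qquad|\partial_\phi z|\le C\sqrt{\mathcal N/K}.\tag{A5}$$

### B. Rest states lie near relay branches

**Lemma 2.** Let $s$ be a rest state at a force within $L^{-1/2}$ of $\phi$, and put $\xi_i=v_i'(s_i)-\phi$. Then $|s|\le C\sqrt{\mathcal N}$, $|\xi|\le C\epsilon\sqrt{\mathcal N}$, and

$$\sum_i\Big(|s_i-Y_i^{\sigma_i}(\phi)|+|s_i-Y_i^{\sigma_i}(\phi)|^2\Big)\le C\epsilon^{1/3}\mathcal N .\tag{B1}$$

*Proof.* Stationarity, Eq. (4) and $L^{-1/2}|S|^{1/2}\le C\epsilon\sqrt{\mathcal N}$ give $|\xi|\le2\epsilon|s|+C\epsilon\sqrt{\mathcal N}$.

For $k_i\le2$ we have $|s_i|\le C+|\xi_i|$. For $k_i>2$ we have $|s_i|\le(\Phi+|\xi_i|)/(k_i-1)$, and $\sum_{k_i>2}(k_i-1)^{-2}\le2\mathcal N$. Thus $|s|\le C\sqrt{\mathcal N}+|\xi|$, and the first two claims follow.

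Since $s_i$ is outside its window, $s_i=Y_i^{\sigma_i}(\phi+\xi_i)$. For $k_i>2$, the error in Eq. (B1) is at most $|\xi_i|/(k_i-1)$. These terms sum to at most $C\epsilon\mathcal N$.

For $k_i\le2$, use $|v_i'(\alpha)-v_i'(\beta)|\ge|\alpha-\beta|^3/24$, valid on every interval where $v_i$ is convex. The error is then at most $C|\xi_i|^{1/3}$, plus a jump $3r_i$ if the label is *overdue*, meaning $\sigma_i\phi<-h_i$. By Hölder's inequality, the first contribution and its square sum to at most $C\epsilon^{1/3}\mathcal N$.

An overdue oscillator has $|\xi_i|\ge|\phi|-h_i>0$. By Eq. (5), any interval of length $\theta$ contains at most $C\theta^{2/3}\mathcal N$ thresholds. The number of overdue oscillators is therefore at most $C(\theta^{2/3}+\epsilon^2/\theta^2)\mathcal N$. Choosing $\theta=\epsilon^{3/4}$ completes the proof. ∎

For $\phi\ge2\sqrt2/3$, all pairs of branches coincide. Equation (B1) then shows that all local minima agree to leading order, as claimed in Sec. III.

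Next, define

$$\Gamma_i^\sigma(\phi)=\min v_i-\int_0^\phi Y_i^\sigma(t)\,dt,\qquad\mathcal E=E(s,\phi)-E(0,\phi)-\sum_i\Gamma_i^{\sigma_i}(\phi).$$

When the label is not overdue, $\Gamma_i^\sigma$ equals the branch energy $v_i(Y_i^\sigma)-\phi Y_i^\sigma$. Applying this at the force $\phi+\xi_i$ gives

$$v_i(s_i)-\phi s_i-\Gamma_i^{\sigma_i}(\phi)=\int_\phi^{\phi+\xi_i}\big[s_i-Y_i^{\sigma_i}(t)\big]dt .$$

By monotonicity, the right side is at most $|\xi_i|\,|s_i-Y_i^{\sigma_i}(\phi)|$ in magnitude. Equation (4) bounds $|V|$ and $|\partial_\phi V|$ by $C\epsilon\mathcal N$. Hence, in every rest state,

$$|\mathcal E|\le C\epsilon\mathcal N .\tag{B2}$$

### C. The energy balance and the proof of Theorem 1

**Each snap releases at least $d_i$.** Consider an upward snap, and let $e(s_i)$ be the energy with the other soft oscillators fixed. On entering the window, $e'(-r_i)\le0$. Concavity of $V$ gives $e''\le v_i''$, so

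$$e'(s)\le v_i'(s)-h_i<0\qquad\text{for }-r_i<s<2r_i .$$

The oscillator therefore reaches at least $2r_i$, and releases at least

$$\int_{-r_i}^{2r_i}\big[h_i-v_i'(s)\big]ds=\frac98r_i^4=d_i .$$

Downward snaps are symmetric. In particular, each relaxation contains finitely many snaps.

**The balance.** The function $Y_i^+-Y_i^-$ is even and vanishes for $|\phi|>h_i$. It is at least $2r_i$ for $|\phi|\le h_i$, and its integral over $[0,h_i]$ is $d_i$.

A snap to the label $\sigma'$ at force $\phi$ lowers $\Gamma_i$ by $\int_0^{\sigma'\phi}(Y_i^+-Y_i^-)\,dt$. It therefore lowers $\mathcal E$ by at least

$$c_{\rm snap}=\int_{\sigma'\phi}^\infty\big(Y_i^+-Y_i^-\big)dt\ge0 .$$

The other parts of a relaxation cannot raise $\mathcal E$. During a force increment, Lemma 2 gives

$$\Big|\frac{d\mathcal E}{d\phi}\Big|=\Big|\sum_i\big[Y_i^{\sigma_i}(\phi)-s_i\big]+\partial_\phi V\Big|\le C\epsilon^{1/3}\mathcal N .$$

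The total variation of $\phi$ is at most $2\Phi(P+1)$. Using Eq. (B2) at both ends of the run, we obtain

$$\sum_{\rm snaps}c_{\rm snap}\le C(P+1)\epsilon^{1/3}\mathcal N .\tag{C1}$$

This bound is independent of the number of increments and of the sizes of the avalanches.

**Comparing labels.** Let $\theta=\epsilon^{1/6}$. Call a snap *premature* if $h_i\ge\theta$ and $\sigma'\phi<h_i-\theta$. Such a snap has $c_{\rm snap}\ge2r_i\theta\ge2\theta^{4/3}$.

Mark the initial state, the turning points and the current state, at most $P+2$ states in all. Discard three groups of double wells:

1. Those with $h_i\le\theta$, or with $h_i$ within $\theta$ of $|\phi|$ at a marked state. There are at most $C(P+1)\theta^{2/3}\mathcal N$.
2. Those with $|\xi_i|>\theta$ at a marked state. By Lemma 2, there are at most $C(P+1)\epsilon^2\theta^{-2}\mathcal N$.
3. Those that snap prematurely. By Eq. (C1), there are at most $C(P+1)\epsilon^{1/3}\theta^{-4/3}\mathcal N$.

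The total is at most $C(P+1)\epsilon^{1/9}\mathcal N$.

For a remaining oscillator, take the last marked state with $|\phi|>h_i$, say with $\phi>0$. There $v_i'(s_i)=\phi+\xi_i>h_i$, so $\sigma_i=\bar\sigma_i=+$. The force is monotone between marked states, so afterwards it stays above $-h_i+\theta$. Any downward snap would be premature, and both labels remain $+$.

If no such marked state exists, then $|\phi|<h_i-\theta$ throughout, and neither label changes.

Thus $\sigma_i=\bar\sigma_i$ for all remaining oscillators. Each discarded one adds at most $C$ to the error. Together with Eq. (B1) and $\epsilon=C_0L^{-1/4}$, this proves Eq. (6). ∎

**Observables.** By Eq. (A5), the stiff oscillators add only a relative $O(1/K)$ to squared distances at equal force. Differentiating Eq. (3) shows that their total displacement is $-\partial_\phi E(0,\phi)-\partial_\phi V$. This is history independent up to $C\epsilon\mathcal N$. Equations (9), (10) and (12) therefore follow from Theorem 1.

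At $\phi=0$, Eq. (B2) gives $E=-\frac32\sum_{u_i>0}u_i^2+O(\epsilon\mathcal N)$, which is Eq. (11). The energy released in a cycle is consequently $-\oint\sum_is_i\,d\phi+O(\epsilon\mathcal N)$. Theorem 1, with Lemma 2 inside each increment, replaces $s$ by $\bar s$ and gives Eq. (8).

### D. Simultaneous overdamped motion

Let $\dot y=-\nabla\mathcal H$ on a fixed interval $[0,t_1]$, with $|\dot\phi|\le1$, starting from a local minimum at $\phi=0$. Let $\hat s_i$ solve $\dot{\hat s}_i=\phi-v_i'(\hat s_i)$, starting from $Y_i^{\sigma_i}(0)$. Then $|\hat s_i|\le Y_i^+(\Phi)$, so $|\hat s|^2\le C\mathcal N$. We work until $|s-\hat s|^2$ first reaches $\mathcal N$.

The stiff lag $\chi=z-z(s,\phi)$ enters through $\dot s=-\nabla E-G_{ST}\chi$. Convexity in $z$ and Eq. (A5) give

$$\frac{d}{dt}|\chi|^2\le-\frac12|D^{1/2}\chi|^2+\frac CL\big(|\dot s|^2+\mathcal N\big).$$

Hence $I\equiv\int|G_{ST}\chi|^2dt\le(C/L)\int(|\dot s|^2+\mathcal N)\,dt$.

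Differentiating $E(s,\phi)-E(0,\phi)$ along the motion gives $\int|\dot s|^2dt\le I+C(1+t_1)K\mathcal N$. Combining the two bounds, $I\le C(1+t_1)L^{-1/2}\mathcal N$.

Since $v_i''\ge-1$,

$$\frac{d}{dt}|s-\hat s|^2\le3|s-\hat s|^2+2|\nabla V|^2+2|G_{ST}\chi|^2 .$$

Gronwall's inequality and Lemma 2 give $|s-\hat s|^2\le C(t_1)\epsilon^{1/3}\mathcal N$. For small $J$, the stopping time is therefore not reached.

As the driving slows down, each scalar solution $\hat s_i$ follows its stable branch until that branch ends, and then jumps. This is the ideal relay.

### E. The proof of Theorem 2

We return to the original units. Let $\mathsf J$ be the coupling matrix and $\mathsf J_i$ its $i$th row. Put $\mu=3J$, $x_0^2=16\mu$ and $g(x)=x^3/6$. We work on $\mathcal G$.

**A convex comparison system.** Define $\tilde g$ by $\tilde g'(x)=\max(x^2,x_0^2)/2$ and $\tilde g(x_0)=g(x_0)$. Then $\tilde g=g$ for $x\ge x_0$, and $0\le g-\tilde g\le\frac23x_0^3$ everywhere.

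Replacing the quartic force $g$ by $\tilde g$ gives an energy whose Hessian is at least $7\mu$. Let $\tilde x$ be its minimizer, and let $\mathcal B=\{i:\tilde x_i<x_0\}$.

We estimate $|\mathcal B|$ by a cavity argument [19]. Let $\tilde x^{(i)}$ be the minimizer with oscillator $i$ removed, which is independent of $\mathsf J_i$. By convexity, restoring $i$ displaces the others by at most $|\tilde x_i|/7$ in norm. This changes the force on $i$ by at most $\mu|\tilde x_i|/7$.

We have $\tilde g(x)\le x_0^3/6$ on $[0,x_0]$, and $\tilde g(x)\le-8\mu|x|$ for $x<0$. Force balance on $i$ therefore shows that

$$i\in\mathcal B\quad\Longrightarrow\quad\mathsf J_i\cdot\tilde x^{(i)}\ge f-(1+3\mu)x_0 .$$

Let $b=(6f)^{1/3}\ge x_0$. Every secant of $\tilde g$ through $b$ has slope at least $b^2/8$. The gradient of the cavity energy at $b\mathbf 1$ has norm at most $(1+\mu)b\sqrt N$. Hence

$$\frac{|\tilde x^{(i)}|}{\sqrt N}\le\bar b\equiv b\Big[1+\frac{1+\mu}{b^2/8-\mu}\Big].$$

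This requires only that the cavity coupling matrix have norm at most $\mu$, an event independent of $\mathsf J_i$ that contains $\mathcal G$. The Gaussian tail bound now gives, for large $f$,

$$\mathbb E\big[|\mathcal B|\,1_{\mathcal G}\big]\le N\rho(f),\qquad\rho(f)=\exp\Big[-\frac{[f-(1+3\mu)x_0]^2}{2J^2\bar b^2}\Big].\tag{E1}$$

This function has the asymptotic form of Eq. (13).

**Parts (a) and (b).** Let $x$ be any stationary point of $H$, and put $\eta=x-\tilde x$. Subtracting the two force balances gives

$$0=\sum_i\kappa_i\eta_i^2+\eta^{\sf T}\mathsf J\eta+\sum_i\eta_i\big[g(x_i)-\tilde g(\tilde x_i)\big].$$

For $i\notin\mathcal B$, the last summand is at least $\tilde x_i^2\eta_i^2/8\ge2\mu\eta_i^2$. For $i\in\mathcal B$, it is at least

$$\frac{\eta_i^4}{24}-\frac23x_0^3|\eta_i|\ge2\mu\eta_i^2-2x_0^4 .$$

Consequently,

$$|x-\tilde x|^2\le512\,\mu\,|\mathcal B| .\tag{E2}$$

Equations (E1)–(E2) prove (a), with $-f_0$ covered by symmetry.

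Under Eq. (14), $N\rho(f_0)\to0$. Thus $\mathcal B$ is empty with high probability, and every stationary point equals $\tilde x$. A deterministic trajectory then passes through the same state in every cycle, which proves (b).

**Part (c).** At a local minimum with $|f|\le f_0$, the Hessian $\mathcal M$ is positive semidefinite. The Cauchy–Schwarz inequality for $\mathcal M$, applied to the $i$th unit vector and to $\mathsf J_i$, gives

$$\Big(\kappa_i+\frac{x_i^2}{2}\Big)\,\mathsf J_i^{\sf T}\mathcal M\mathsf J_i\ge|\mathsf J_i|^4 .$$

With high probability, every row satisfies $J^2/2\le|\mathsf J_i|^2\le2J^2$ and $\sum_jJ_{ij}^4\le4J^4/N$. Therefore

$$\mathsf J_i^{\sf T}\mathcal M\mathsf J_i\le2(1+\mu)J^2+J^2\langle x^4\rangle^{1/2}.$$

The identity $x\cdot\nabla H=0$ gives $\langle x^4\rangle^{1/2}\le\max\{12\mu,(12f_0)^{2/3}\}$. For large $f_0$, it follows that $\kappa_i+x_i^2/2\ge\lambda\equiv c'J^2f_0^{-2/3}$, with an absolute constant $c'>0$.

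An oscillator with $\kappa_i<\lambda/2$ thus has $|x_i|>\sqrt\lambda$ in every local minimum along the cycle. It can change sign only by jumping.

By Eq. (E2), at most $33|\mathcal B|$ oscillators have a sign that fails to match the force at either turning point. The expected fraction that jump in a half-cycle is therefore at least $\lambda/2-66\rho(f_0)-o(1)$. This exceeds $\lambda/4$ for large $f_0$. ∎
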